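\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,slashed,mathabx,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{assum}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\D}{\slashed D}
\newcommand{\lsw}{\lambda_{\mathrm{SW}}}
\newcommand{\HMto}{\widecheck{HM}}
\newcommand{\HMfrom}{\widehat{HM}}
\newcommand{\HMbar}{\overline{HM}}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\scal}{scal}

\title[Minimal hypersurfaces and Lin's obstruction]{Minimal hypersurfaces and Lin's obstruction to positive scalar curvature metrics}
\author{Claude}
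\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Jianfeng Lin's theorem that $\lsw(X)=-\h(Y,\fs)$ whenever $X$ is a homology $S^1\times S^3$ of positive scalar curvature and $Y$ is a rational homology sphere generating $H_3(X;\Z)$. We show that both sides equal the same index invariant of a minimal hypersurface in $X$. The proof uses neither gauge theory on end-periodic manifolds nor the splitting formula for $\lsw$.
\end{abstract}
\maketitle

\section{Introduction}

Which closed $4$-manifolds carry a metric of positive scalar curvature (a \emph{psc metric})? The classical obstructions come from three sources:
\begin{enumerate}[(i)]
\item the index of the Dirac operator;
\item stable minimal hypersurfaces;
\item the Seiberg--Witten invariants.
\end{enumerate}
We are concerned with the following manifolds, for which the index in (i) is zero and the invariants in (iii) are undefined.

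\begin{assum}\label{A}
$X$ is a closed, oriented, smooth spin $4$-manifold with the rational homology of $S^1\times S^3$, and $Y\subset X$ is an oriented rational homology $3$-sphere whose class generates $H_3(X;\Z)$. The spin structure induced on $Y$ is denoted by $\fs$.
\end{assum}

Two numbers are attached to these data: the Casson-type invariant $\lsw(X)$ of Mrowka, Ruberman and Saveliev \cite{MRS}, and the Fr{\o}yshov invariant $\h(Y,\fs)$ \cite{Fr,KM}. Our purpose is to give a new proof of the following theorem.

\begin{thm}[Lin]\label{main}
Under Assumption \ref{A}, if $\lsw(X)+\h(Y,\fs)\neq0$, then $X$ has no psc metric.
\end{thm}

Lin \cite[Theorem 1.2]{Lin} proved this when $X$ has the integral homology of $S^1\times S^3$, in which case $X$ is automatically spin. To do so he constructed and compactified Seiberg--Witten moduli spaces on a manifold with a periodic end. Lin, Ruberman and Saveliev \cite[Theorem B]{LRS} obtained the version stated here from their splitting formula for $\lsw$, which rests on a neck-stretching analysis of both the monopoles on $X$ and the end-periodic index. A third proof, by Konno and Taniguchi \cite{KT}, constructs a Bauer--Furuta invariant for manifolds with periodic ends.

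Our argument runs as follows. A psc metric $g$ on $X$ gives a stable minimal hypersurface $N$ homologous to $Y$. It splits as $N'\,\#\,b(S^1\times S^2)$, where $N'$ is a rational homology sphere. Let $w(X,g)$ be the end-periodic index term in the definition of $\lsw(X)$, and let $n(N)$ be the analogous Atiyah--Patodi--Singer index term for $N$. We prove that
\[
-\lsw(X)\;=\;w(X,g)\;=\;n(N)\;=\;\h(N')\;=\;\h(Y).
\]
The first two equalities follow from the Weitzenb\"ock formula, the second because $N$ has zero mean curvature. For the third, positive scalar curvature bounds the gradings in the Floer groups of $N$ in terms of $n(N)$. Cancelling pairs of handles embed the Floer groups of $N'$ in those of $N$ in two ways, and the two embeddings give opposite inequalities. The last equality holds because $Y$ and $N'$ are spin rational homology cobordant.

Thus the periodic end is discarded after one integration by parts, and the gauge theory we quote is the standard theory of the book \cite{KM}. Combined with Perelman's work, which the proof of Theorem \ref{main} does not use, the last step also gives a purely topological conclusion.

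\begin{cor}\label{cor}
Under Assumption \ref{A}, if $X$ has a psc metric, then $(Y,\fs)$ is spin rational homology cobordant to a connected sum of spherical space forms.
\end{cor}

Section 2 states the results that we quote. Section 3 constructs $N$ and proves the second and fourth equalities. Section 4 proves the third, and Section 5 concludes.

\medskip\noindent
\textbf{Sources of the ideas.} The suggestion to combine the Schoen--Yau hypersurface with monopole Floer homology is Lin's \cite[Remark 1]{Lin}. He also reports that Ruberman proved the mod $2$ consequence of the theorem using minimal hypersurfaces. The closest earlier proof is that of \cite{LRS}, where the hypersurface is used to show that the Lefschetz term of the splitting formula vanishes. Konno and Taniguchi \cite{KT} also anticipated a minimal hypersurface proof of their refinement.

Minimal hypersurfaces and end-periodic indices are used together by Kazaras, Ruberman and Saveliev \cite{KRS}, and the vanishing argument in Proposition \ref{index} is well known for compact manifolds \cite{HMZ}. Bamler, Li and Mantoulidis \cite{BLM} remove the $S^1\times S^2$ summands of a minimal hypersurface by psc surgery; we need only the underlying topological operation. Lemma \ref{range} is the description of the Floer complex in \cite[Section 36.1]{KM}, with the absolute gradings recorded. The handle argument that follows it is modeled on the behavior of correction terms under sums with $S^1\times S^2$ \cite{OS}.

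\section{Preliminaries}

\subsection{Set up and notation}
Cutting $X$ along $Y$ gives a spin cobordism $W$ from $Y$ to itself. The infinite cyclic cover $\tilde X$ is a chain of copies $W_i$ of $W$, $i\in\Z$. Choose a compact connected spin manifold $M$ with boundary $(Y,\fs)$, and put
\[
X_+=W_0\cup_YW_1\cup_Y\cdots,\qquad M_+=M\cup_YX_+ .
\]
Since $H_3(X,W;\Q)\cong H_2(Y;\Q)=0$ and $H_2(X;\Q)=0$, we have $H_2(W;\Q)=0$. Since $H_1(Y;\Q)=0$, the Mayer--Vietoris sequence then gives
\begin{equation}\label{H2}
H_2(X_+;\Q)=0 .
\end{equation}
We write $\chi$ for the Euler characteristic, $\sigma$ for the signature and $\rho$ for Clifford multiplication.

\subsection{Monopole Floer homology and the Fr{\o}yshov invariant}
Everything in this subsection comes from \cite{KM}. Coefficients are rational. Let $(N,\ft)$ be a closed, connected, oriented spin $3$-manifold. It has three $\Q$-graded Floer groups, which depend only on the spin$^c$ structure underlying $\ft$. They form an exact sequence
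\[
\cdots\longrightarrow\HMfrom_{j+1}(N,\ft)\xrightarrow{\ p_*\ }\HMbar_j(N,\ft)\xrightarrow{\ i_*\ }\HMto_j(N,\ft)\longrightarrow\HMfrom_j(N,\ft)\longrightarrow\cdots .
\]
If $N$ is a rational homology sphere, then $\HMbar(N,\ft)$ is a shifted copy of $\Q[U,U^{-1}]$, with $U$ of degree $-2$. By definition, $-2\h(N,\ft)$ is the lowest degree in which $i_*\neq0$. This number is invariant under spin rational homology cobordism \cite[Section 39.1]{KM}.

\smallskip\noindent\emph{Generators.}
The groups can be computed from any metric on $N$ and any admissible perturbation $\fq$ of the Chern--Simons--Dirac functional. Admissible perturbations can be found arbitrarily near $0$ in a Banach space $\mathcal P$ of tame perturbations \cite[Sections 11.6, 12.1, 15.1]{KM}. The complex for $\HMto$ is generated by the irreducible and the boundary-stable critical points in the blown-up configuration space. The complex for $\HMfrom$ is generated by the irreducible and the boundary-unstable ones.

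Let $Z$ be a compact connected spin manifold with boundary $(N,\ft)$. Let $\gr(Z,[\fa])$ be the expected dimension of the moduli space on $Z\cup_N([0,\infty)\times N)$ with limit a critical point $[\fa]$. The absolute grading \cite[Definition 28.3.1]{KM} is
\begin{equation}\label{grading}
\gr^{\Q}([\fa])=-\gr(Z,[\fa])-c(Z)-\tfrac14\sigma(Z),
\end{equation}
where
\[
c(Z)=\tfrac12\big(\chi(Z)+\sigma(Z)+b_1(N)+1\big).
\]
When $b_1(N)=b_1(Z)=0$ we have $c(Z)=b_2^+(Z)+1$, so our conventions agree with those of \cite{Lin}.

\smallskip\noindent\emph{Reducibles.}
At a reducible critical point $(B,0)$ of the perturbed functional, the Hessian has two blocks. One is a perturbation $\D_{\fq,B}$ of the Dirac operator $\D_B$. The other is a perturbation $L_{\fq,B}$ of the operator $*d$ on coclosed $1$-forms. For admissible $\fq$ both are invertible, and $\D_{\fq,B}$ has simple eigenvalues $\cdots<\lambda_{-1}<0<\lambda_0<\cdots$. Each $\lambda_i$ gives one critical point $[\fa_i]$ in the blow-up. It is boundary-stable if $i\ge0$ and boundary-unstable if $i<0$, and
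\begin{equation}\label{tower}
\gr^{\Q}([\fa_i])-\gr^{\Q}([\fa_0])=
\begin{cases}2i,&i\ge0,\\ 2i+1,&i<0\end{cases}
\end{equation}
\cite[Sections 12.2, 14.4]{KM}. The linearized equations on $Z$ decouple at a reducible, which gives
\begin{equation}\label{decouple}
\gr(Z,[\fa_0])=2\ind_{\mathbb C}(\D^+;\D_{\fq,B})+\ind_{\mathbb R}(d^*\oplus d^+;L_{\fq,B})
\end{equation}
\cite[Section 24.8]{KM}. Here $\D^+$ acts on spinors whose boundary values lie in the positive spectral subspace of $\D_{\fq,B}$. The operator $d^*\oplus d^+$ acts on $1$-forms $\alpha$ with zero normal component such that the coclosed part of $\alpha|_N$ lies in the positive spectral subspace of $L_{\fq,B}$. If the strictly positive spectral subspace of $*d$ is used instead, then
\begin{equation}\label{forms}
\ind_{\mathbb R}(d^*\oplus d^+;*d)=-c(Z).
\end{equation}
This is the Atiyah--Patodi--Singer formula \cite{APS} for $d^*\oplus d^+$, whose boundary operator has kernel $H^0(N)\oplus H^1(N)$; see also \cite[Section 24.8]{KM}.

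\smallskip\noindent\emph{Cobordisms.}
A connected spin cobordism $V$ from $N_0$ to $N_1$ induces maps on $\HMto$ and on $\HMfrom$, defined up to sign. In accordance with \eqref{grading}, their degree is
\begin{equation}\label{degree}
-\tfrac12\big(\chi(V)+\sigma(V)+b_1(N_1)-b_1(N_0)\big)-\tfrac14\sigma(V).
\end{equation}
A product induces the identity. The composite of the maps of $V$ and $V'$ is the sum of the maps of $V\cup V'$ over the spin$^c$ structures that restrict to the given ones on both pieces \cite[Sections 26.1, 28.3]{KM}.

\subsection{Linear analysis on manifolds with boundary}
Let $E$ be a complete Riemannian spin $4$-manifold with compact, possibly empty, boundary. Assume that its scalar curvature is uniformly positive outside a compact set. The metric need not be a product near $\partial E$. Along $\partial E$, with inward unit normal $\nu$, we have $\D=\rho(\nu)(\nabla_\nu+\mathcal A)$ up to a zeroth-order term proportional to the mean curvature. The operator $\mathcal A$ anticommutes with $\rho(\nu)$, and on each of $S^\pm|_{\partial E}$ it is, up to sign, the Dirac operator of the induced metric.

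Suppose that $\mathcal A$ is invertible. The \emph{APS condition} requires $\phi|_{\partial E}$ to lie in the negative spectral subspace of $\mathcal A$. With this condition, $\D^+$ and $\D^-$ are mutually adjoint Fredholm operators in $L^2$. The smooth compactly supported spinors satisfying the condition are dense in their domains for the graph norm. See \cite[Theorem 1.18]{BB1} and \cite[Section 4]{BB2}. Write $\ind(E)$ for the complex index of $\D^+$. We use three standard facts.

\begin{enumerate}[(a)]
\item If $\partial E=\emptyset$ and $E=E'\cup_NE''$, where $N$ is a closed hypersurface with invertible Dirac operator, then $\ind(E)=\ind(E')+\ind(E'')$ \cite[Theorem 1.19]{BB1}.
\item If $\partial E$ has zero mean curvature, then every smooth compactly supported spinor satisfies the Weitzenb\"ock formula (see \cite{HMZ})
\[
\int_E|\D\phi|^2=\int_E\Big(|\nabla\phi|^2+\frac{\scal}{4}|\phi|^2\Big)-\int_{\partial E}\langle\mathcal A\phi,\phi\rangle .
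\]
\item If $E$ is compact, then $\ind(E)$ is constant along any smooth path of metrics for which $\mathcal A$ stays invertible. Indeed, the spectral projections then vary continuously, and we have a continuous family of Fredholm problems.
\end{enumerate}

Let $\gamma$ be a metric with invertible Dirac operator on a closed spin $3$-manifold $(N,\ft)$. As in \cite{Man}, set
\begin{equation}\label{n}
n(N,\ft,\gamma)=\ind(Z)+\tfrac18\sigma(Z),
\end{equation}
where $Z$ is a compact Riemannian spin manifold with boundary $(N,\ft,\gamma)$. By (c) we may take the metric on $Z$ to be a product near $N$, and then \cite{APS} shows that $n$ is independent of $Z$. On the collar $(-1,0]\times N$ we have $\D^+=\partial_t+\D_{B_0}$, where $B_0$ is the spin connection, and the inward normal is $-\partial_t$. Hence $\ind(Z)=\ind_{\mathbb C}(\D^+;\D_{B_0})$ in the notation of \eqref{decouple}.

Invertibility of the Dirac operator is a conformally invariant property \cite{Hit}, and it holds for psc metrics. Together with (c), this shows:
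\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item If $\gamma$ is conformal to a psc metric $\gamma'$, then the Dirac operator of $\gamma$ is invertible and $n(N,\ft,\gamma)=n(N,\ft,\gamma')$.
\end{enumerate}

\subsection{The invariant $\lsw(X)$}
Given a metric $g$ on $X$, let $\mathcal M(X,g)$ be the space of gauge equivalence classes of solutions $(A,s,\phi)$ of
\[
\tfrac12\rho(F^+_{A^t})=s^2(\phi\phi^*)_0,\qquad \D_A^+\phi=0,\qquad s\ge0,\qquad\|\phi\|_{L^2}=1 .
\]
Give $M_+$ a metric that agrees with the lift of $g$ on $W_1\cup_YW_2\cup_Y\cdots$. In general the equations have to be perturbed. If $\mathcal M(X,g)$ is already regular and has no point with $s=0$, then $\D^+$ is Fredholm on $M_+$, and the definition in \cite{MRS} reads
\[
\lsw(X)=\#\mathcal M(X,g)-w(X,g),\qquad w(X,g)=\ind(M_+)+\tfrac18\sigma(M).
\]
The same definition applies to a rational homology $S^1\times S^3$ \cite[Section 2.1]{LRS}.

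If $g$ is psc, a solution would satisfy
\[
0=\int_X\Big(|\nabla_A\phi|^2+\frac{\scal}4|\phi|^2+\frac{s^2}2|\phi|^4\Big)>0 .
\]
So $\mathcal M(X,g)$ is empty, hence regular, and we obtain the familiar formula
\begin{equation}\label{lambda}
\lsw(X)=-w(X,g).
\end{equation}

\section{Cutting the periodic end along a minimal hypersurface}

We begin with the theorem of Schoen and Yau \cite{SY1,SY2}, and recall its proof.

\begin{lem}\label{SY}
Let $P$ be a closed oriented manifold of dimension $m=3$ or $4$ with a psc metric. Then $H_{m-1}(P;\Z)$ is generated by closed, connected, oriented, embedded minimal hypersurfaces $\Sigma$ with the following property. If $m=3$, then $\Sigma$ is a sphere. If $m=4$, then the induced metric on $\Sigma$ is conformal to a psc metric.
\end{lem}

\begin{proof}
Each class contains a mass-minimizing integral cycle. In these dimensions such a cycle is a sum, with multiplicities, of disjoint smooth connected oriented hypersurfaces \cite{Fed}. Each of them, say $\Sigma$, is minimal and stable. Let $\nu$ be its unit normal and $\mathrm{II}$ its second fundamental form. The stability inequality and the Gauss equation give, for every smooth function $u$ on $\Sigma$,
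\[
\int_\Sigma2|du|^2\ \ge\ \int_\Sigma2\big(\operatorname{Ric}(\nu,\nu)+|\mathrm{II}|^2\big)u^2=\int_\Sigma\big(\scal_P-\scal_\Sigma+|\mathrm{II}|^2\big)u^2 .
\]
Thus $\int_\Sigma(2|du|^2+\scal_\Sigma u^2)>0$ for all $u\not\equiv0$. If $m=3$, take $u=1$ and apply the Gauss--Bonnet theorem. If $m=4$, the conformal Laplacian $8d^*d+\scal_\Sigma$ is positive. Multiplying the metric by $u^4$, where $u>0$ is a first eigenfunction, gives a psc metric.
\end{proof}

For the rest of this section, fix a psc metric $g$ on $X$. Let $N\subset X$ be a hypersurface given by Lemma \ref{SY} whose homology class is nonzero. It is connected and does not separate $X$, so some loop meets it transversely in a single point. Its class is therefore primitive, and we can orient $N$ so that $[N]=[Y]$. Let $\gamma$ and $\ft$ be the induced metric and spin structure.

\begin{lem}\label{split}
We have $N\cong N'\,\#\,b(S^1\times S^2)$, where $N'$ is a rational homology sphere and $b=b_1(N)$.
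\end{lem}

\begin{proof}
By the prime decomposition theorem, $N$ is a connected sum of copies of $S^1\times S^2$ and irreducible manifolds. Each irreducible summand $P$ has $\pi_2(P)=0$ by the sphere theorem; see \cite{Hem} for both results. The collapsing map $N\to P$ is onto on $H_2$, and $H_2(N;\Z)$ is generated by spheres, by Lemma \ref{SY} applied to a psc metric on $N$. Hence $H_2(P;\Z)=0$. Take $N'$ to be the sum of the irreducible summands, or $S^3$ if there are none.
\end{proof}

Let $\ft'$ be the spin structure on $N'$ that agrees with $\ft$ outside a ball.

Since $[N]=[Y]$, the cover $\tilde X$ can also be built by cutting $X$ along $N$. In particular, $N$ lifts to $\tilde X$, and each lift separates the two ends. After translating far enough, we obtain a lift in the interior of $W_1\cup_YW_2\cup_Y\cdots$, which we again call $N$. It gives a decomposition
\[
X_+=V\cup_NE .
\]
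Here $V$ is a compact connected spin cobordism from $(Y,\fs)$ to $(N,\ft)$, and the metric on the noncompact piece $E$ is the lift of $g$.

\begin{pro}\label{index}
$w(X,g)=n(N,\ft,\gamma)$.
\end{pro}

\begin{proof}
By (d), the Dirac operator of $(N,\gamma)$ is invertible. Let $s_0>0$ be the minimum of the scalar curvature of $g$. The boundary of $E$ is minimal, so (b) applies. Under the APS condition we have $\int_N\langle\mathcal A\phi,\phi\rangle\le0$, and therefore
\[
\|\D\phi\|^2_{L^2(E)}\ \ge\ \frac{s_0}4\,\|\phi\|^2_{L^2(E)} .
\]
By density, this holds on the whole domains of $\D^+$ and of its adjoint $\D^-$. Thus $\ind(E)=0$, and (a) gives $\ind(M_+)=\ind(M\cup_YV)$.

The intersection form of $V\subset X_+$ vanishes by \eqref{H2}. By Novikov additivity, $\sigma(M\cup_YV)=\sigma(M)$. Now take $Z=M\cup_YV$ in \eqref{n}.
\end{proof}

\begin{pro}\label{cobordism}
$(Y,\fs)$ is spin rational homology cobordant to $(N',\ft')$.
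\end{pro}

\begin{proof}
Attach $b$ three-handles to $V$, one along a sphere $\{\mathrm{pt}\}\times S^2$ in each $S^1\times S^2$ summand of $N$. The spin structure extends because the attaching regions are simply connected. We obtain a spin cobordism $V'$ from $(Y,\fs)$ to $(N',\ft')$. The map $H_2(V;\Q)\to H_2(V';\Q)$ is onto, so the rational intersection form of $V'$ vanishes. This form is also nondegenerate, since $\partial V'$ consists of rational homology spheres. Hence $b_2(V')=0$.

Now perform surgery on disjoint interior loops representing a basis of $H_1(V';\Q)$, using framings for which the spin structure extends. The resulting spin cobordism $V''$ has $b_1(V'')=0$. By duality, a connected cobordism between two rational homology spheres has $b_3=b_1+1$, and so $\chi=b_2-2b_1$. Each surgery raises $\chi$ by $2$. Therefore
\[
b_2(V'')=\chi(V'')=\chi(V')+2b_1(V')=0,
\]
and $V''$ is a rational homology cobordism.
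\end{proof}

\section{Floer gradings and positive scalar curvature}

In this section $(N,\ft)$ is any closed, connected, oriented spin $3$-manifold with a psc metric $\gamma'$. Write $b=b_1(N)$ and $n=n(N,\ft,\gamma')$.

\begin{lem}\label{range}
We have $\HMto_j(N,\ft)=0$ for $j<-2n-b$, and $\HMfrom_j(N,\ft)=0$ for $j>-2n-1$.
\end{lem}

\begin{proof}
We show that, for a small admissible perturbation, the chain groups vanish in these degrees. By the Weitzenb\"ock formula, the critical points of the unperturbed functional are the pairs $(B,0)$ with $B^t$ flat, and $\D_B$ is invertible for every such $B$. We call these connections $B$ flat.

Suppose that $\fq_l\to0$ in $\mathcal P$ and that $(B_l,\Psi_l)$ is a critical point for $\fq_l$. We use the compactness of critical points \cite[Sections 10.7, 11.6]{KM}. After gauge transformations, a subsequence converges in $L^2_k$, for a fixed large $k$, to an unperturbed critical point $(B_\infty,0)$. The spinor component $\fq_l^1$ vanishes on reducibles, and its derivative tends to zero near $(B_\infty,0)$. Since $\D_{B_\infty}$ is invertible, there are $C>0$ and $\epsilon_l\to0$ such that, for large $l$,
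\[
\|\Psi_l\|_{L^2_k}\le C\|\D_{B_l}\Psi_l\|_{L^2_{k-1}}=C\|\fq^1_l(B_l,\Psi_l)\|_{L^2_{k-1}}\le\epsilon_l\|\Psi_l\|_{L^2_k}.
\]
So $\Psi_l=0$ eventually. Consequently, if $\fq$ is small enough, every critical point is a reducible $(B,0)$. Moreover, $\D_{\fq,B}$ is as close as we wish to $\D_{B'}$ for some flat $B'$, and $L_{\fq,B}$ is as close as we wish to $*d$.

Fix such an admissible $\fq$ and a critical point $(B,0)$. We evaluate the two terms of \eqref{decouple}. The operator $\D_{\fq,B}$ is joined to $\D_{B'}$ by a short path of invertible operators. In turn, $\D_{B'}$ is joined to $\D_{B_0}$ through the Dirac operators of flat connections, all of which are invertible. There is no spectral flow, so
\[
\ind_{\mathbb C}(\D^+;\D_{\fq,B})=\ind(Z)=n-\tfrac18\sigma(Z).
\]
The kernel of $*d$ on coclosed $1$-forms has dimension $b$. When we pass from $*d$ to $L_{\fq,B}$, the zero eigenvalue splits into $b$ small eigenvalues, and no other eigenvalue changes sign. Let $r$ of the small eigenvalues be positive, so that $0\le r\le b$. Each of these enlarges the space of allowed boundary values by one dimension. By \eqref{forms},
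\[
\ind_{\mathbb R}(d^*\oplus d^+;L_{\fq,B})=-c(Z)+r .
\]
Substituting in \eqref{decouple} and \eqref{grading} gives
\[
\gr^{\Q}([\fa_0])=-2n-r .
\]
By \eqref{tower}, every boundary-stable critical point has grading at least $-2n-b$, and every boundary-unstable one has grading at most $-2n-1$.
\end{proof}

The next result is well known when $b=0$.

\begin{pro}\label{squeeze}
Suppose that $N=N'\,\#\,b(S^1\times S^2)$, and let $\ft'$ be the spin structure induced on the rational homology sphere $N'$. Then $\h(N',\ft')=n$.
\end{pro}

\begin{proof}
Put $e=-2\h(N',\ft')$. By definition, $i_*$ is nonzero in degree $e$, and it annihilates the nonzero group $\HMbar_{e-2}(N',\ft')$. By exactness, the latter group lies in the image of $p_*$. Thus
\[
\HMto_e(N',\ft')\ne0\qquad\text{and}\qquad\HMfrom_{e-1}(N',\ft')\neq0 .
\]

Consider two cobordisms from $N'$ to $N$. The first, $V_1$, consists of $b$ one-handles. The second, $V_2$, consists of $b$ two-handles attached along a zero-framed unlink in a ball. The handles of $V_1$ can be cancelled by two-handles, and those of $V_2$ by three-handles. So for $i=1,2$ there is a decomposition
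\[
[0,1]\times N'=V_i\cup_NV_i' .
\]
Give both pieces the restriction of the product spin structure. On $N$ this induces the same spin$^c$ structure as $\ft$, because $S^1\times S^2$ has only one torsion spin$^c$ structure. A spin$^c$ structure on $[0,1]\times N'$ is determined by its restriction to one end, so the sum in the composition law has a single term, namely $\pm\mathrm{id}$. Hence $V_1$ and $V_2$ induce injective maps on both $\HMto$ and $\HMfrom$.

Both cobordisms have signature zero, while $\chi(V_1)=-b$ and $\chi(V_2)=b$. By \eqref{degree}, their maps have degrees $0$ and $-b$ respectively. Using $V_1$ on $\HMfrom$ and $V_2$ on $\HMto$, we find
\[
\HMfrom_{e-1}(N,\ft)\ne0\qquad\text{and}\qquad\HMto_{e-b}(N,\ft)\neq0 .
\]
Lemma \ref{range} now gives $e-1\le-2n-1$ and $e-b\ge-2n-b$. Therefore $e=-2n$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that $X$ has a psc metric $g$. Take $(N,\ft,\gamma)$ and $(N',\ft')$ as in Section 3, and let $\gamma'$ be a psc metric conformal to $\gamma$. Then
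\begin{align*}
-\lsw(X)&=w(X,g)&&\text{by \eqref{lambda}}\\
&=n(N,\ft,\gamma)&&\text{by Proposition \ref{index}}\\
&=n(N,\ft,\gamma')&&\text{by (d)}\\
&=\h(N',\ft')&&\text{by Lemma \ref{split} and Proposition \ref{squeeze}}\\
&=\h(Y,\fs)&&\text{by Proposition \ref{cobordism}.}
\end{align*}
Thus $\lsw(X)+\h(Y,\fs)=0$, which proves the theorem.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
Since $N$ has a psc metric, its irreducible summands are spherical space forms \cite{Per}. So $N'$ is a connected sum of such manifolds, and Proposition \ref{cobordism} applies.
\end{proof}

\end{document}
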